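\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tL}{\widetilde L}
\newcommand{\tN}{\widetilde N}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Gauss--Bonnet curvature integrals]{Geometric inequalities for Gauss--Bonnet curvature integrals in hyperbolic space}
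\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_k$ be the normalized integral of the $k$-th Gauss--Bonnet curvature $L_k$ of a closed hypersurface $\Sigma\subset\Hy^n$. If $\Sigma$ has nonnegative sectional curvature, we prove that the sequence $\A_k$ is log-concave and that
\[
\A_k^{\frac1{n-1-2k}}\geq \A_l^{\frac1{n-1-2l}},\qquad 0\leq l<k<\tfrac{n-1}2,
\]
with equality only for geodesic spheres. The case $l=0$ is a theorem of Hu and Li. The displayed inequalities also hold without any convexity, provided that $L_k>0$ and $\Sigma$ satisfies a quantitative star-shapedness condition. On the other hand, the inequality of Hu and Li fails for strictly convex hypersurfaces for every $k\geq2$, and for hypersurfaces with positive Ricci curvature for every $k\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}
Which sharp inequalities hold for a hypersurface in hyperbolic space depends on the kind of convexity that is assumed. Throughout, $\Sigma$ is a smooth, closed, connected, embedded hypersurface in $\Hy^n$ of dimension $m=n-1\geq3$. We write $g$ for its metric, $\nu$ for its outer unit normal, $h$ for its second fundamental form and $\ka_1,\dots,\ka_m$ for its principal curvatures. Each of the following conditions implies the next:
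\begin{enumerate}[(1)]
\item \emph{h-convexity}: $\ka_i\geq1$ for all $i$;
\item \emph{nonnegative sectional curvature}: $\ka_i\ka_j\geq1$ for all $i\neq j$;
\item \emph{nonnegative Ricci curvature}: $\ka_i\sum_{j\neq i}\ka_j\geq m-1$ for all $i$;
\item \emph{strict convexity}: $\ka_i>0$ for all $i$.
\end{enumerate}
Let $p_j=\sigma_j(\ka)/\binom mj$. The $k$-th Gauss--Bonnet curvature of $g$ is an intrinsic invariant, and by the Gauss equation it equals
\[
L_k=(2k)!\binom m{2k}\tL_k,\qquad \tL_k=\sum_{j=0}^k(-1)^j\binom kj p_{2k-2j}.
\]
With $\omega_m=|\Sp^m|$ we put
\[
\A_k=\A_k(\Sigma)=\frac1{\omega_m}\int_\Sigma\tL_k .
\]
Thus $\A_0=|\Sigma|/\omega_m$, and a geodesic sphere of radius $R$ has $\A_k=\sinh^{m-2k}R$. The following Sobolev-type inequality was proved by Ge, Wang and Wu \cite{GWW} under (1), and by Hu and Li \cite{HL} under (2).

\begin{thmA}
If $\Sigma$ has nonnegative sectional curvature and $0<2k<m$, then
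\begin{equation}\label{eq:HL}
\A_k\geq\A_0^{\frac{m-2k}{m}},
\end{equation}
with equality exactly for geodesic spheres.
\end{thmA}

For $k=1$ much less is needed, as Li, Wei and Xiong \cite{LWX} showed.

\begin{thmB}
If $\Sigma$ is star-shaped with $p_1>0$ and $p_2>0$, then \eqref{eq:HL} holds for $k=1$, with equality exactly for geodesic spheres.
\end{thmB}

Theorem A was used in \cite{GWW,HL} to bound $\int_\Sigma p_{2k}$ and the odd quermassintegrals in terms of the area. These applications have since been superseded. Following \cite{WX,ACW,AHL,LWZZ}, Wei and Zhang \cite{WZ} proved all Alexandrov--Fenchel inequalities between the quermassintegrals of convex bodies in $\Hy^n$. Their theorem does not contain \eqref{eq:HL} for $k\geq2$, since $\A_k$ is an alternating sum of quermassintegrals. Two questions remain. Can the area in \eqref{eq:HL} be replaced by any $\A_l$ with $l<k$, as in the conformal inequalities of Guan and Wang \cite{GW}? And how far can the curvature assumption be weakened?

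Our first theorem answers the first question in the whole range. To our knowledge the cases $l\geq1$ are new even for h-convex hypersurfaces.

\begin{theo}\label{thm:1}
Let $\Sigma\subset\Hy^n$ have nonnegative sectional curvature. Then
\begin{equation}\label{eq:main}
\A_k\geq\A_l^{\frac{m-2k}{m-2l}}\qquad\text{for }0\leq l<k<\tfrac m2,
\end{equation}
and
\begin{equation}\label{eq:lc}
\A_k^2\geq\A_{k-1}\A_{k+1}\qquad\text{for }1\leq k\leq\tfrac m2-1 .
\end{equation}
Equality in any one of these inequalities holds if and only if $\Sigma$ is a geodesic sphere.
\end{theo}

Our second theorem is a higher order counterpart of Theorem B and assumes no convexity. Given $o\in\Hy^n$, let $r=\operatorname{dist}(o,\cdot)$ and $V=\cosh r$, and let $u=\partial_\nu V$ be the support function.

\begin{theo}\label{thm:2}
Let $0\leq l<k<m/2$. Suppose that, for some point $o$,
\begin{equation}\label{eq:star}
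\max_\Sigma(V-u)<\min_\Sigma V,
\end{equation}
and that $L_k>0$ on $\Sigma$, or more generally that
\begin{equation}\label{eq:adm}
\tL_k+\tL_{k-1}>0\quad\text{on }\Sigma.
\end{equation}
Then \eqref{eq:main} holds, with equality if and only if $\Sigma$ is a geodesic sphere.
\end{theo}

Condition \eqref{eq:star} gives $u>0$, so $\Sigma$ is star-shaped. It is satisfied if $V-u<1$, which says that $o$ lies inside every horoball tangent to $\Sigma$ from the inner side. For $k=1$, condition \eqref{eq:adm} reads $p_2>0$. Theorem \ref{thm:2} has two limiting cases (Remark \ref{rem:limits}): the Euclidean inequalities of Guan and Li \cite{GL} between even curvature integrals, and the recent extension of the Guan--Wang inequalities by Ge, Wang and Wei \cite{GWWei} in the range $2k<m$.

Since $\int_\Sigma p_{2k}=\omega_m\sum_i\binom ki\A_i$, Theorem \ref{thm:2} also extends the Alexandrov--Fenchel inequality of \cite{GWW,HL} to a class containing nonconvex hypersurfaces.

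\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:2},
\[
\int_\Sigma p_{2k}\geq\omega_m\Big(\A_0^{\frac1k}+\A_0^{\frac{m-2k}{km}}\Big)^k,
\]
with equality if and only if $\Sigma$ is a geodesic sphere.
\end{cor}

In view of \cite{WZ} one might expect \eqref{eq:HL} for all convex hypersurfaces. This is false, and for $k\geq3$ condition (2) cannot even be relaxed to (3).

\begin{theo}\label{thm:3}
Let $2\leq k<m/2$. There is a strictly convex hypersurface $\Sigma\subset\Hy^n$ that satisfies \eqref{eq:star} and $\tL_{k-1}+\tL_{k-2}>0$, but has $\int_\Sigma L_k<0$. If $k\geq3$, it can be chosen with positive Ricci curvature.
\end{theo}

In particular the index in \eqref{eq:adm} cannot be lowered. Examples showing the corresponding fact for conformal metrics appear in \cite{GWWei}; the main point of Theorem \ref{thm:3} is the Ricci condition. Together with Theorems A and B, it decides the validity of \eqref{eq:HL} under each of (1)--(4) for every $k$, except for $k=2$ under (3). We leave that case open. We also do not know whether \eqref{eq:star} can be replaced by star-shapedness when $k\geq2$.

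In Section 2 we regard $\tL_k$ as the polarization of the real-rooted polynomial $(x^2-1)^k$. This provides cones, concavity and Newton inequalities adapted to the problem.

In Section 3 we study a locally constrained flow. It has the form introduced for h-convex hypersurfaces by Hu, Li and Wei \cite{HLW}, following Brendle, Guan and Li. We use a different curvature function, and we obtain the estimates without convexity.

In Section 4 we prove quadratic inequalities by a Bochner argument. The method goes back to De Lellis--Topping \cite{DT} and Cheng--Zhou \cite{CZ}, and is related to that of Shenfeld--van Handel \cite{SvH}. Bi and Hu \cite{BH} recently used a weighted version of it, with the same type of auxiliary equation, for the integrals $\int_\Sigma Vp_j$. The new ingredient here is Lemma \ref{lem:lor}, which is needed because $h-g$ may be indefinite.

Section 5 contains two monotonicity formulas, from which Theorems \ref{thm:1} and \ref{thm:2} are deduced in Section 6. Theorem \ref{thm:3} is proved in Section 7.

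\section{Preliminaries}
\subsection{Curvature polynomials and G\aa rding cones}
Let $\one=(1,\dots,1)$, and let $\ka|i$ and $\ka|ij$ denote $\ka$ with the indicated entries deleted. For a polynomial $f=\sum f_jx^j$ of degree at most $m$, put
\[
\br f=\br f_\ka=\sum f_jp_j(\ka).
\]
This is the unique symmetric multi-affine polynomial in $\ka$ that equals $f(x)$ at $\ka=x\one$. With $q_k=(x^2-1)^k$ we have
\[
\tL_k=\br{q_k},\qquad \tL_k+\tL_{k-1}=\br{x^2q_{k-1}},\qquad\text{and we set}\quad\tN_k=\br{xq_k}.
\]
Let $D$ be the symmetric $m$-linear form on $\R^m$ with $D(z,\dots,z)=z_1\cdots z_m$, and let $z[j]$ stand for $j$ copies of $z$. Uniqueness gives
\[
\partial_i\br f=\tfrac1m\br{f'}_{\ka|i},\qquad \Big\langle\prod_{j=1}^d(x-a_j)\Big\rangle=D(\ka-a_1\one,\dots,\ka-a_d\one,\one[m-d]).
\]
It also shows that $\br{x^aq_b}$ is the average, over pairwise distinct indices, of
\begin{equation}\label{eq:avg}
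\ka_{i_1}\cdots\ka_{i_a}(\ka_{j_1}\ka_{j_2}-1)\cdots(\ka_{j_{2b-1}}\ka_{j_{2b}}-1).
\end{equation}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. By the Grace--Walsh--Szeg\H o theorem \cite{RS}, $\br f$ is stable whenever $f$ is. A derivative of a stable polynomial in a direction with nonnegative entries is stable or zero.

Let $\Phi$ be a real, multi-affine, stable polynomial whose terms of top degree have nonnegative coefficients, and put
\[
\Co(\Phi)=\{z:\Phi(z+t\one)>0\text{ for all }t\geq0\}.
\]
The homogenization of $\Phi$ is hyperbolic in every direction $(v,0)$ with all $v_i>0$; see \cite{BB}. G\aa rding's theory \cite{Ga} therefore gives the following.
\begin{enumerate}
\item[(G)] $\Co(\Phi)$ is a convex connected component of $\{\Phi\neq0\}$, and $\log\Phi$ is concave on it. It is \emph{upward closed}, that is, invariant under adding vectors with nonnegative entries.
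\end{enumerate}
Hence $\partial_i\Phi\geq0$ on $\Co(\Phi)$. Multi-affine polynomials are harmonic, so $\partial_i\Phi>0$ there unless $\partial_i\Phi\equiv0$. For monic real-rooted $f$ we write $\Co(f)=\Co(\br f)$ and $F_f=\br{xf}/\br f$.

\begin{lem}\label{lem:newton}
Let $f$ be monic and real-rooted, with $\deg f<m$, and let $a\in\R$.
\begin{enumerate}[(i)]
\item $F_f$ is concave and nondecreasing on $\Co(f)$, and
\[
\Co((x-a)f)=\{\ka\in\Co(f):F_f>a\}.
\]
\item If $\deg f\leq m-2$, then $\br{xf}^2\geq\br f\br{x^2f}$ on $\R^m$, and $F_{(x-a)f}\leq F_f$ on $\Co((x-a)f)$. If equality holds in either inequality at a point where $\br f\neq0$ and $w=F_f$ is not a root of $f$, then $\ka=w\one$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The polynomial $\Phi(\ka,w)=\br{(x+w)f}$ is stable in $m+1$ variables. It is positive on the connected set $E=\{(\ka,w):\ka\in\Co(f),\ F_f+w>0\}$. Since $\partial_w\Phi=\br f$, we have $\Co(\Phi)\subset E$, and so $\Co(\Phi)=E$. Thus $E$ is convex and upward closed, which is the first claim. Its slice at $w=-a$ is nonempty, open and upward closed, and $\br{(x-a)f}$ is positive on the slice and zero on its boundary. Hence the slice is $\Co((x-a)f)$.

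(ii) The polynomial $z\mapsto\br{(z-x)^2f}$ has no zero with $\operatorname{Im}z<0$ when all $\ka_i$ lie in the upper half-plane. By Hurwitz's theorem, for real $\ka$ it vanishes identically or has only real zeros. This is the first inequality. The second follows from
\[
F_f-F_{(x-a)f}=\frac{\br{xf}^2-\br f\br{x^2f}}{\br f\br{(x-a)f}} .
\]
In the case of equality, $w$ is a double root of the quadratic. If $P(z)=\br{(z-x)^Nf_1}$, then
\[
\tfrac1NP'=\br{(z-x)^{N-1}f_1},\qquad \tfrac{z-b}NP'-P=\br{(z-x)^{N-1}(x-b)f_1}.
\]
So the quadratic arises from $\prod_i(z-\ka_i)=\br{(z-x)^m}$ by $m-2$ such operations, where $b$ runs through the roots of $f$. In the variable $1/(z-b)$ the second operation is also a differentiation. Differentiation preserves real-rootedness, and a root of multiplicity $\mu\geq2$ of the derivative of a real-rooted polynomial is a root of multiplicity $\mu+1$ of that polynomial. Hence $w$ is an $m$-fold root of $\prod_i(z-\ka_i)$.
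\end{proof}

By (i), $\Co(f)\subset\Co(f_1)$ for every monic divisor $f_1$ of $f$. For $2\leq 2k\leq m$ define $\Co_k=\Co(x^2q_{k-1})$. Then $\Co_k\subset\Co_{k-1}\subset\dots\subset\Co_1$, and $p_1,p_2>0$ on $\Co_1$.

\begin{lem}\label{lem:cones}
We have $\{\ka_i>0,\ \ka_i\ka_j>1\ (i\neq j)\}\subset\Co(q_k)\subset\Co_k$. If $\Sigma$ satisfies $L_k>0$ or \eqref{eq:adm}, then $\ka\in\Co_k$ at every point of $\Sigma$.
\end{lem}
\begin{proof}
The first set is upward closed, and $\tL_k>0$ on it by \eqref{eq:avg}. The second is upward closed, and $\tL_k,\tL_{k-1}>0$ on it. This gives both inclusions. At a point of $\Sigma$ farthest from $o$ all $\ka_i>1$. The last claim now follows from (G), because $\Sigma$ is connected.
\end{proof}

\subsection{Evolution equations}
Put $\phi=V-u$ and $S=h-g$, and let $\la_i=\ka_i-1$ be the eigenvalues of $S$. Note that $\phi\geq e^{-r}$. From $\bar\nabla^2V=V\bar g$ and the Codazzi equation we get
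\begin{equation}\label{eq:static}
\begin{aligned}
\nabla^2V&=\phi g-uS,& |\nabla V|^2&=\phi(V+u)-1,\\
\nabla\phi&=-S\nabla V,& \nabla^2\phi&=-\nabla_{\nabla V}S-\phi S+uS^2 .
\end{aligned}
\end{equation}
The Minkowski formulas $\int_\Sigma Vp_j=\int_\Sigma up_{j+1}$ can be written as
\begin{equation}\label{eq:mink}
\int_\Sigma u\br{(x-1)f}=\int_\Sigma\phi\br f,\qquad\deg f\leq m-1.
\end{equation}
Under a normal variation $\partial_tX=\eta\nu$ one has, with $S$ regarded as an endomorphism,
\begin{equation}\label{eq:var}
\partial_tV=u\eta,\qquad \partial_t\phi=-\phi\eta+\nabla V\cdot\nabla\eta,\qquad \partial_tS=-\nabla^2\eta-\eta(S^2+2S),
\end{equation}
and, by Reilly's formula (see \cite[Section 4]{GWW}),
\begin{equation}\label{eq:varL}
\frac d{dt}\int_\Sigma\tL_k=(m-2k)\int_\Sigma\eta\tN_k .
\end{equation}

\section{Preserving admissibility along a constrained flow}
In this section $2\leq k<m/2$, and
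\[
f=x^2(x+1)^{k-1}(x-1)^{k-2},\qquad F=F_f,\qquad G=F-1=\frac{\tL_k+\tL_{k-1}}{\br f}.
\]
By Lemma \ref{lem:newton}, $G$ is positive, concave and nondecreasing on $\Co_k$. Being symmetric, it is also a concave function of the Weingarten map. Moreover $G(c\one)=c-1$ for $c>1$. We consider the flow
\begin{equation}\label{eq:flow}
\partial_tX=\eta\nu,\qquad\eta=\frac\phi G-u .
\end{equation}

For a root $a\in\{1,0,-1\}$ of $f$ define
\[
\delta_a=\frac{\br{(x-F)f/(x-a)}}{\br f},\qquad\text{and let}\quad\delta_\infty=-\frac{\br{(x-F)xf}}{\br f}.
\]
Here and below $F$ is treated as a constant inside brackets. Write $G^i=\partial G/\partial\ka_i$ and
\[
E_0=\sum_iG^i-1,\qquad E_1=G-\sum_iG^i\la_i,\qquad E_2=\sum_iG^i\la_i^2-G^2 .
\]

\begin{lem}\label{lem:G}
The following hold on $\Co_k$.
\begin{enumerate}[(i)]
\item $0\leq\delta_a<1$ and $\delta_\infty\geq0$. If $\delta_0=0$, then $\ka$ is a multiple of $\one$.
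\item $0\leq E_0\leq2k$, $0\leq E_1\leq4k$, $E_2\geq0$ and $\sum_iG^i\ka_i>0$.
\item $G^i>0$, and the sets $\{\ka\in\Co_k:G\geq c,\ \max_i\ka_i\leq C\}$ with $c>0$ are compact.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma \ref{lem:newton}(ii),
\begin{equation}\label{eq:div}
F_{f_1}\geq F>1\qquad\text{for every monic divisor $f_1$ of $f$}.
\end{equation}
For $f_1=f/(x-a)$ we have $\delta_a=(F_{f_1}-F)/(F_{f_1}-a)$. Also $\delta_\infty=F^2-\br{x^2f}/\br f$. So (i) follows from the same lemma.

(ii) Let $f_2=(x-F)f$. Then $\br{f_2}=0$ and $G^i=\partial_i\br{f_2}/\br f$. Checking on powers of $x-1$, one finds
\begin{gather*}
\sum_i\partial_i\br{f_2}=\br{f_2'},\qquad\sum_i\la_i\partial_i\br{f_2}=\br{(x-1)f_2'},\\
\sum_i\la_i^2\partial_i\br{f_2}=\br{f_2}\sum_i\la_i+\br{(x-1)^2f_2'-m(x-1)f_2}.
\end{gather*}
Insert $f_2'=f+\sum_af_2/(x-a)$, where $a$ runs through the $2k-1$ roots of $f$ with multiplicity, and write $x-1=(x-a)-(1-a)$. This gives
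\[
E_0=\sum_a\delta_a,\qquad E_1=\sum_a(1-a)\delta_a,\qquad E_2=\sum_a(1-a)^2\delta_a+(m-2k)\delta_\infty,
\]
and hence the bounds on $E_0,E_1,E_2$. Furthermore
\[
\sum_iG^i\ka_i=G+1+(k-2)\delta_1-(k-1)\delta_{-1},
\]
where the term with $\delta_1$ is absent if $k=2$. If $k\geq3$, then
\[
\delta_1-\delta_{-1}=2\br{(x-F)f/(x^2-1)}/\br f\geq0
\]
by \eqref{eq:div}. In both cases $\sum_iG^i\ka_i\geq G+1-\delta_{-1}>0$.

(iii) By \eqref{eq:div}, $\br{(x-a)f_1}\geq G\br{f_1}$ for $a\leq1$. Multiplying such inequalities gives $\br{x^2q_{k-1}}\geq G^{2k}$, so $G\to0$ at $\partial\Co_k$. Since $p_1>0$ on $\Co_k$, compactness follows. For the same reason the ray $\ka-te_i$ leaves $\Co_k$, so $G$ is not constant on it. As $G$ is a fractional linear function of $\ka_i$, we get $G^i\neq0$.
\end{proof}

\begin{theo}\label{thm:flow}
If $\Sigma$ satisfies \eqref{eq:star} and $\ka\in\Co_k$, then the flow \eqref{eq:flow} starting at $\Sigma$ exists for all $t\geq0$. The hypersurfaces $\Sigma_t$ are radial graphs whose radial functions are uniformly bounded in every $C^j(\Sp^m)$ and bounded away from zero. Their principal curvatures stay in a compact subset of $\Co_k$.
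\end{theo}
\begin{proof}
Since $\phi>0$ and $G^i>0$, the flow is a scalar parabolic equation for the radial function. Let $[0,T)$ be the maximal interval on which it has a smooth solution with $u>0$ and $\ka\in\Co_k$. Positive constants $c,C$ will not depend on time. Put
\[
\Lo=\partial_t-\frac\phi{G^2}G^{ij}\nabla_i\nabla_j-\Big(1+\frac1G\Big)\nabla V\cdot\nabla .
\]
From \eqref{eq:static}, \eqref{eq:var} and $\eta=\phi/G+\phi-V$ we compute
\begin{align}
\Lo V&=-\eta^2-\frac\phi{G^2}(\phi E_0+uE_1)-\Big(1+\frac1G\Big)|\nabla V|^2,\label{eq:LV}\\
\Lo\phi&=-|\nabla V|^2-\frac\phi{G^2}(uE_2+\phi E_1),\label{eq:Lphi}\\
\Lo\eta&=\eta^2+\frac\phi{G^2}(E_2-2E_1)\eta .\label{eq:Leta}
\end{align}

\emph{Step 1: height and gradient.} By \eqref{eq:LV} and \eqref{eq:Lphi}, $\max V$ and $\max\phi$ do not increase. At a minimum point of $V$, \eqref{eq:static} gives $\la_i\leq\phi/u$, so $G\leq\phi/u$ and $\eta\geq0$. Hence $\min V$ does not decrease. With $V_0=\min_\Sigma V>1$, assumption \eqref{eq:star} gives
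\[
V_0\leq V\leq C,\qquad c\leq\phi\leq V_0-c,\qquad u=V-\phi\geq c .
\]
These are uniform $C^1$ bounds for the radial function. Fix $\ep>0$ so small that
\[
w=V_0-\phi-\ep(V-V_0)
\]
has a positive lower bound. Since $w\leq u$, equations \eqref{eq:LV} and \eqref{eq:Lphi} yield
\begin{equation}\label{eq:Lw}
\Lo w\geq\frac\phi{G^2}E_2w+\ep\eta^2 .
\end{equation}

\emph{Step 2: bounds for $G$.} At a new positive maximum of $\eta/w$, we have by \eqref{eq:Leta} and \eqref{eq:Lw}
\[
0\leq\frac{\Lo\eta}\eta-\frac{\Lo w}w\leq\eta-\ep\frac{\eta^2}w .
\]
So $\eta/w\leq1/\ep$ there. Therefore $\Theta:=\phi/G=\eta+V-\phi$ is bounded above, and $G\geq c$.

Combining \eqref{eq:LV}--\eqref{eq:Leta} and using Lemma \ref{lem:G}(ii), we get
\[
\Lo\log\Theta\geq\frac{\Lo\Theta}\Theta=\frac1G\big(\Theta(E_2-2E_1)+VE_1-\phi E_0\big)-\frac{|\nabla V|^2}\phi\geq-C .
\]
Hence $\Lo(\log\Theta-NV)\geq-C+N\eta^2$ for every $N>0$. If $N$ is large, then at a new minimum of $\log\Theta-NV$ we have $|\eta|\leq u/2$, and so $\Theta\geq u/2$. It follows that $\Theta\geq c$ and $G\leq C$.

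\emph{Step 3: curvature.} In this step let $\ka_1$ be the largest principal curvature. It exceeds $1$, because $p_1\geq F$ by \eqref{eq:div}. In a principal frame, the concavity of $G$ and Simons' identity give
\begin{align*}
\nabla_1\nabla_1G&\leq G^{ij}\nabla_i\nabla_jh_{11}+\sum_iG^i(\ka_1\ka_i-1)(\ka_i-\ka_1)\\
&=G^{ij}\nabla_i\nabla_jh_{11}+\ka_1(G^2+E_2)-\la_1^2\sum_iG^i\ka_i .
\end{align*}
The last term is nonpositive by Lemma \ref{lem:G}(ii). The terms of $-\nabla_1\nabla_1\eta$ that contain $\nabla_1G$ satisfy, by \eqref{eq:static},
\[
\frac{2\nabla_1\phi\,\nabla_1G}{G^2}-\frac{2\phi(\nabla_1G)^2}{G^3}\leq\frac{(\nabla_1\phi)^2}{2\phi G}\leq\frac{V+u}{2G}\la_1^2 .
\]
Inserting both estimates and \eqref{eq:static} into \eqref{eq:var}, we obtain
\begin{align*}
\Lo h_1^1&\leq\frac\phi{G^2}E_2\ka_1+\Big[\frac{V+u}{2G}-u\Big(1+\frac1G\Big)-\eta\Big]\la_1^2+C\ka_1\\
&=\frac\phi{G^2}E_2\ka_1-\frac\phi{2G}\la_1^2+C\ka_1 .
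\end{align*}
At a new maximum of $\ka_1/w$ we may differentiate $h_1^1$ in place of $\ka_1$. Then \eqref{eq:Lw} gives $0\leq-c\la_1^2+C\ka_1$, and so $\ka_1\leq C$.

By Lemma \ref{lem:G}(iii), $\ka$ stays in a compact subset of $\Co_k$. The equation for the radial function is therefore uniformly parabolic, with uniform $C^2$ bounds, and it is convex in the second derivatives. Krylov's $C^{2,\alpha}$ estimate \cite{Kr} and Schauder theory give uniform bounds of all orders, and $T=\infty$.
\end{proof}

\section{Quadratic inequalities under nonnegative sectional curvature}
Call a quadratic form \emph{Lorentzian} if it has at most one positive eigenvalue, or equivalently if it is nonpositive on some hyperplane.

\begin{lem}\label{lem:up}
Let $\Psi$ be multi-affine, and suppose that each $\partial_i\Psi$ is nonconstant and satisfies the assumptions of \textup{(G)}. Let $z^0\in\Co(\partial_i\Psi)$ for all $i$. If $\operatorname{Hess}\Psi$ is Lorentzian at $z^0$, then it is Lorentzian at every $z$ with $z_i\geq z_i^0$ for all $i$.
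\end{lem}
\begin{proof}
By (G) it suffices to raise one coordinate $z_i$. Write $\Psi=z_i\Phi+\Psi_0$, with $\Phi$ and $\Psi_0$ independent of $z_i$, and let $\beta'=\beta|i$. Then
\[
\operatorname{Hess}\Psi(\beta,\beta)=2\beta_i\,d\Phi(\beta')+(z_i\operatorname{Hess}\Phi+\operatorname{Hess}\Psi_0)(\beta',\beta'),
\]
and $d\Phi\neq0$. This form is the orthogonal sum of a plane of signature $(1,1)$ and the restriction of its second term to $\ker d\Phi$. So it is Lorentzian if and only if that restriction is nonpositive. Since $\log\Phi$ is concave, $\operatorname{Hess}\Phi\leq0$ on $\ker d\Phi$. The property thus persists as $z_i$ increases.
\end{proof}

For $\deg q\leq m-2$, let $P=P_q(\ka)$ be the symmetric matrix with zero diagonal and entries $P^{ij}=\br q_{\ka|ij}$ for $i\neq j$.

\begin{lem}\label{lem:lor}
Let $b\geq0$ and $m\geq2b+3$, and let $q=q_b$ or $q=xq_b$. If $\ka_i>0$ and $\ka_i\ka_j>1$ for all $i\neq j$, then $P^{ij}>0$ for $i\neq j$, and $P$ is Lorentzian.
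\end{lem}
\begin{proof}
Positivity follows from \eqref{eq:avg}. Order the entries so that $\ka_1\leq\dots\leq\ka_m$.

\emph{The case $q=xq_b$.} Let $\Psi=\br Q$, where $Q'=q_{b+1}$. Then $\partial_i\Psi=\frac1m\br{q_{b+1}}_{\ka|i}$, and $\operatorname{Hess}\Psi$ is a positive multiple of $P$. By Lemma \ref{lem:cones} in $m-1$ variables, $z^0=(\ka_1,\ka_2,\dots,\ka_2)$ lies in every $\Co(\partial_i\Psi)$. At $z^0$ the entries $P^{1j}$, $j\geq2$, coincide, and so do the positive entries $P^{ij}$, $2\leq i<j$. Hence $P(z^0)$ is nonpositive on $\{\beta_2+\dots+\beta_m=0\}$, and Lemma \ref{lem:up} applies.

\emph{The case $q=q_b$.} This is clear for $b=0$, so let $b\geq1$. Put $\zeta=\ka+\one$, $e=m-2b-2\geq1$ and
\[
\Psi(z)=D(z[b+2],\zeta[b],\one[e]).
\]
Up to a positive factor, $\Psi$ is an iterated derivative of $z_1\cdots z_m$ in positive directions. So each $\partial_i\Psi$ is stable with nonnegative coefficients. The Hessian of $\Psi$ at $z=\ka-\one$ is a positive multiple of $P$. Let
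\[
\tau=\frac{\ka_2-1}{\ka_2+1}>0,\qquad z^0=(\ka_1-1,\tau\zeta_2,\dots,\tau\zeta_m).
\]
Then $z_i^0\leq\ka_i-1$ for all $i$, and
\[
\mu:=z_1^0+\tau\zeta_1=\frac{2(\ka_1\ka_2-1)}{\ka_2+1}>0 .
\]
We check the hypotheses of Lemma \ref{lem:up}.

Clearly $z^0\in\Co(\partial_1\Psi)$. For $i\geq2$, expansion in the first coordinate shows that $\partial_i\Psi(z^0)$ is a positive multiple of
\[
\big((b+1)z_1^0+b\tau\zeta_1\big)p_{2b}(\zeta|1i)+e\tau\,p_{2b+1}(\zeta|1i)\geq(b+1)\mu\,p_{2b}(\zeta|1i)>0.
\]
Here we used that $p_{2b+1}(\zeta|1i)\geq\zeta_1p_{2b}(\zeta|1i)$, as $\zeta_1$ is the smallest entry of $\zeta$. The function $\partial_i\Psi$ is nondecreasing on the ray $z^0+te_1$, which meets the positive orthant. Hence $z^0\in\Co(\partial_i\Psi)$.

Let $D'$ be the form $D$ in the coordinates $2,\dots,m$. The same expansion shows that $\operatorname{Hess}\Psi(z^0)(\beta,\beta)$ is a positive multiple of
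\[
2\tau\beta_1D'(\beta,\zeta[2b],\one[e])+b\mu D'(\beta,\beta,\zeta[2b-1],\one[e])+e\tau D'(\beta,\beta,\zeta[2b],\one[e-1]).
\]
Alexandrov's inequality (see \cite{SvH}) says that $D'(\beta,v,\dots)=0$ implies $D'(\beta,\beta,\dots)\leq0$, if $v$ and the remaining arguments have positive entries. Taking $v=\zeta$ and $v=\one$, we see that the last two terms are nonpositive on the hyperplane $D'(\beta,\zeta[2b],\one[e])=0$. So $\operatorname{Hess}\Psi(z^0)$ is Lorentzian.
\end{proof}

\begin{pro}\label{pro:quad}
Let $\Sigma$ have nonnegative sectional curvature, let $1\leq k<m/2$, and put $I_j=\int_\Sigma\br{x^jq_{k-1}}$ for $0\leq j\leq3$. Then $I_j>0$, $I_2>I_0$, and
\[
I_1^2\geq I_0I_2,\qquad I_2^2\geq I_1I_3 .
\]
If both are equalities, then $\Sigma$ is a geodesic sphere.
\end{pro}
\begin{proof}
The set $U\subset\Sigma$ on which $\ka_i\ka_j>1$ for all $i\neq j$ is open and nonempty. So \eqref{eq:avg} gives $I_j>0$ and $I_2-I_0=\int_\Sigma\tL_k>0$.

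Let $q$ be $q_{k-1}$ or $xq_{k-1}$. For $0<s<1$ put $q^s(x)=s^{\deg q}q(x/s)$. Lemma \ref{lem:lor}, applied to $\ka/s$, shows that $P=P_{q^s}(\ka)$ is Lorentzian with positive off-diagonal entries. For symmetric $2$-tensors $A,B$ define, in a principal frame,
\[
\B(A,B)=\frac1{m(m-1)}\sum_{i\neq j}P^{ij}(A_{ii}B_{jj}-A_{ij}B_{ij}).
\]
Then $\B(g,g)=\br{q^s}$, $\B(h,g)=\br{xq^s}$ and $\B(h,h)=\br{x^2q^s}$. Since $P$ is Lorentzian and $P(\one,\one)>0$,
\begin{equation}\label{eq:neg}
\B(B,g)=0\quad\Longrightarrow\quad\B(B,B)\leq0 .
\end{equation}

If $q^s$ is replaced by $x^j$, then $\B(A,B)$ becomes the mixed discriminant of $A$, $B$, $j$ copies of $h$ and $m-2-j$ copies of $g$. By linearity, $\B(A,B)=\mathcal E^{ijab}A_{ij}B_{ab}$ for a smooth tensor $\mathcal E$ that is skew in $i,a$. The Codazzi equation gives $\nabla_i\mathcal E^{ijab}=0$. In a principal frame,
\[
(\nabla_i\nabla_a-\nabla_a\nabla_i)\psi_b=(\ka_i\ka_a-1)(\psi_a\delta_{ib}-\psi_i\delta_{ab})
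\]
for every function $\psi$. Integrating by parts, we therefore get
\begin{gather*}
\int_\Sigma\B(\nabla^2\psi,g)=\int_\Sigma\B(\nabla^2\psi,h)=0,\\
\int_\Sigma\B(\nabla^2\psi,\nabla^2\psi)=\frac1{m(m-1)}\int_\Sigma\sum_{i\neq j}P^{ij}(\ka_i\ka_j-1)\psi_i^2 .
\end{gather*}
Moreover $\B(\nabla^2\psi,g)=\operatorname{div}(T\nabla\psi)$, where $T$ has the positive eigenvalues $\frac1{m(m-1)}\sum_jP^{ij}$.

Put $J_j=\int_\Sigma\br{x^jq^s}$ and $c_s=J_1/J_0$, and solve
\begin{equation}\label{eq:aux}
\operatorname{div}(T\nabla\psi)=\br{(c_s-x)q^s}.
\end{equation}
This is possible because the right side has integral zero. The tensor $B=h-c_sg+\nabla^2\psi$ satisfies $\B(B,g)=0$. Integrating \eqref{eq:neg} gives
\begin{equation}\label{eq:def}
\frac{J_1^2}{J_0}-J_2\geq\frac1{m(m-1)}\int_\Sigma\sum_{i\neq j}P^{ij}(\ka_i\ka_j-1)\psi_i^2\geq0 .
\end{equation}
Letting $s\to1$ for the two choices of $q$ proves the two inequalities.

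Suppose that both are equalities. Then $c:=I_1/I_0=I_2/I_1=\sqrt{I_2/I_0}>1$. For either choice of $q$, \eqref{eq:def} shows that $\nabla\psi\to0$ in $L^2_{\rm loc}(U)$ as $s\to1$. Testing \eqref{eq:aux} against functions with compact support in $U$, we find $\br{(c-x)q}=0$ on $U$. By Lemma \ref{lem:newton}(ii) with $f=q_{k-1}$, it follows that $\ka=c\one$ on $U$. As $c>1$, the set $U$ is then closed. Hence $U=\Sigma$, and $\Sigma$ is a geodesic sphere.
\end{proof}

\section{Monotonicity formulas}
\begin{pro}\label{pro:mono1}
Along the flow of Theorem \ref{thm:flow},
\begin{align*}
\frac d{dt}\int_{\Sigma_t}\tL_{k-1}&=(m-2k+2)\int_{\Sigma_t}\frac\phi G\br f\,\delta_0\geq0,\\
\frac d{dt}\int_{\Sigma_t}\tL_k&=-(m-2k)\int_{\Sigma_t}\frac\phi G\br f\,(\delta_0+\delta_\infty)\leq0 .
\end{align*}
\end{pro}
\begin{proof}
By \eqref{eq:mink}, every polynomial $f_1$ of degree at most $m-1$ satisfies
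\[
\int_{\Sigma_t}\eta\br{(x-1)f_1}=\int_{\Sigma_t}\frac\phi G\br{(x-F)f_1}.
\]
Now $xq_{k-1}=(x-1)f/x$ and $xq_k=(x-1)(xf-f/x)$. The formulas follow from \eqref{eq:varL}, and the signs from Lemma \ref{lem:G}(i).
\end{proof}

For $\Sigma$ with nonnegative sectional curvature and $2k<m$, put $\gamma_k=\int_\Sigma\tN_k\big/\int_\Sigma\tL_k$, which is positive. Let $\Sigma^t$ be the outer parallel hypersurface at distance $t$. It is smooth, because $\Sigma$ bounds a convex body.

\begin{pro}\label{pro:mono2}
Let $\Sigma$ have nonnegative sectional curvature, and let $1\leq k<m/2$. Then
\begin{equation}\label{eq:gamma}
\gamma_k^2\leq1+\frac{\A_k}{\A_{k-1}}\leq\gamma_{k-1}^2,
\end{equation}
and the first inequality is strict unless $\Sigma$ is a geodesic sphere. Every $\Sigma^t$ has nonnegative sectional curvature, and
\[
Q_k(t)=\A_k(\Sigma^t)^{\frac1{m-2k}}\,\A_{k-1}(\Sigma^t)^{-\frac1{m-2k+2}}
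\]
is nonincreasing. If $\Sigma$ is not a geodesic sphere, then $Q_k'(0)<0$.
\end{pro}
\begin{proof}
Let $c^2=I_2/I_0=1+\A_k/\A_{k-1}$ with $c>0$. Proposition \ref{pro:quad} gives $I_1\geq cI_0$ and $I_3\leq I_2^2/I_1\leq cI_2$. Hence
\[
\gamma_{k-1}=\frac{I_1}{I_0}\geq c,\qquad\gamma_k=\frac{I_3-I_1}{I_2-I_0}\leq c,
\]
and $\gamma_k=c$ forces equality in both inequalities of that proposition. The principal curvatures of $\Sigma^t$ are $(\ka_i\cosh t+\sinh t)/(\cosh t+\ka_i\sinh t)$, so the signs of the numbers $\ka_i\ka_j-1$ do not change. Finally, $(\log Q_k)'=\gamma_k-\gamma_{k-1}$ by \eqref{eq:varL}.
\end{proof}

\section{Proofs of the main theorems}
In both theorems it suffices to prove \eqref{eq:main}, with its equality case, for $l=k-1$. The general case follows by iteration; for Theorem \ref{thm:2} one uses Lemma \ref{lem:cones} and $\Co_k\subset\Co_{k-1}$. Geodesic spheres clearly give equality.

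\begin{proof}[Proof of Theorem \ref{thm:2} and Corollary \ref{cor}]
By Lemma \ref{lem:cones}, $\ka\in\Co_k$. For $k=1$ the claim is Theorem B. For $k\geq2$ run the flow \eqref{eq:flow}. By Theorem \ref{thm:flow}, $\int_{\Sigma_t}\tL_{k-1}$ is bounded and $\phi\br f/G\geq c$. Proposition \ref{pro:mono1} then gives times $t_j\to\infty$ with $\int_{\Sigma_{t_j}}\delta_0\to0$.

A subsequence of $\Sigma_{t_j}$ converges smoothly to a hypersurface with $\ka\in\Co_k$ and $\delta_0\equiv0$. By Lemma \ref{lem:G}(i) the limit is umbilic, so it is a geodesic sphere of some radius $R$. By monotonicity,
\[
\A_k(\Sigma)\geq\sinh^{m-2k}R,\qquad0<\A_{k-1}(\Sigma)\leq\sinh^{m-2k+2}R .
\]
This proves \eqref{eq:main}. If equality holds there, then $\A_{k-1}$ is constant along the flow. Hence $\delta_0\equiv0$ on $\Sigma$, and $\Sigma$ is a geodesic sphere.

The corollary follows by inserting $\A_i\geq\A_0^{(m-2i)/m}$ into $\int_\Sigma p_{2k}=\omega_m\sum_i\binom ki\A_i$.
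\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix any point $o$. Along the parallel hypersurfaces, \eqref{eq:var} gives $\partial_t\phi=-\phi$. So for all large $t$ we have $\phi<1$ on $\Sigma^t$, and \eqref{eq:star} holds.

Fix such a $t$, and move each point of $\Sigma^t$ inward along the normal by the distance $\ep V$. By \eqref{eq:static} and \eqref{eq:var}, the Weingarten map becomes $h+\ep(Vh^2-uh)+O(\ep^2)$. The products $\ka_i\ka_j$ therefore become
\[
\ka_i\ka_j\big(1+\ep(V(\ka_i+\ka_j)-2u)\big)+O(\ep^2).
\]
Since $\ka_i+\ka_j\geq2$ and $V>u$, they exceed $1$ for small $\ep>0$. The perturbed hypersurface thus has $L_k>0$, and it still satisfies \eqref{eq:star}. Applying Theorem \ref{thm:2} and letting $\ep\to0$, we get $Q_k(t)\geq1$. By Proposition \ref{pro:mono2}, $Q_k(0)\geq1$, with strict inequality unless $\Sigma$ is a geodesic sphere. This proves \eqref{eq:main}.

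If $2k+2<m$, then \eqref{eq:gamma} for $k+1$ and for $k$ gives
\[
1+\frac{\A_{k+1}}{\A_k}\leq\gamma_k^2\leq1+\frac{\A_k}{\A_{k-1}},
\]
which is \eqref{eq:lc} with its equality case. If $2k+2=m$, then $\A_{k+1}=1$ by the Gauss--Bonnet--Chern theorem, and \eqref{eq:lc} is \eqref{eq:main} with $l=k-1$.
\end{proof}

\section{Counterexamples and open problems}
Let $g_0$ be the round metric on $\Sp^m$. The Schouten tensor of $\hat g=e^{-2\psi}g_0$ is
\[
A_\psi=\tfrac12g_0+\nabla^2\psi+d\psi\otimes d\psi-\tfrac12|\nabla\psi|^2g_0,
\]
whose eigenvalues we take with respect to $g_0$. The Ricci tensor of $\hat g$ is $(m-2)A_\psi+\sigma_1(A_\psi)g_0$. For $2j\leq m$, $L_j(\hat g)$ is a positive multiple of $\sigma_j(A_\psi)$, and $\int L_k(\hat g)\,d\mu_{\hat g}$ is a positive constant times
\[
\F(\psi)=\int_{\Sp^m}\sigma_k(A_\psi)e^{-(m-2k)\psi}d\mu_{g_0}.
\]
By Viaclovsky's formula \cite{Vi},
\begin{equation}\label{eq:via}
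\frac d{dt}\F(\psi_t)=-(m-2k)\int_{\Sp^m}\dot\psi_t\,\sigma_k(A_{\psi_t})e^{-(m-2k)\psi_t}d\mu_{g_0}.
\end{equation}

Let $\Sigma_R\subset\Hy^n$ be the radial graph $r=R-\psi$. Its metric is $g=d\psi^2+\sinh^2(R-\psi)g_0$. As $R\to\infty$,
\begin{equation}\label{eq:limit}
4e^{-2R}g\to\hat g\ \text{ smoothly},\qquad\ka_i\to1,\qquad V-u=O(e^{-R}).
\end{equation}
In particular $e^{2jR}\tL_j$ converges to a positive multiple of $L_j(\hat g)$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
For $k\geq3$ let $\Gamma$ be the set of symmetric $m\times m$ matrices $A$ with
\[
\sigma_1(A),\dots,\sigma_{k-2}(A)>0,\qquad(m-2)A+\sigma_1(A)I>0 .
\]
For $k=2$ let $\Gamma$ consist of all symmetric matrices. In both cases $\Gamma$ is an open cone that contains the positive definite matrices and is invariant under adding nonnegative ones. By \eqref{eq:limit} it suffices to find $\psi$ with $A_\psi\in\Gamma$ everywhere and $\F(\psi)<0$, and to take $\Sigma=\Sigma_R$ with $R$ large.

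Put $d=k-1$, and write the points of $\Sp^m$ as $(y,z)\in\R^d\times\R^{m+1-d}$. Choose $p\in(0,1)$ so close to $1$ that $(d+3)(1-p)<1$ and
\[
\operatorname{diag}(p-1,\underbrace{1,\dots,1}_{d-1},0,\dots,0)\in\Gamma .
\]
Where $|y|\leq1/2$ we use an orthonormal frame that differs by $O(|y|)$ from the standard basis of $\R^d$ followed by an orthonormal basis of $z^\perp$.

\emph{Step 1: metrics that concentrate along $\{y=0\}$.} For $\rho,\delta\in(0,1)$ let
\[
s=(|y|^2+\rho^2)^{1/2},\qquad\psi_\rho=\delta s^p .
\]
Uniformly in $\rho,\delta$ and $t\in[0,1]$,
\begin{equation}\label{eq:A}
A_{t\psi_\rho}=\tfrac12g_0+t\delta ps^{p-2}\big(M+O(s^p)\big),\qquad M=\Big(I_d-(2-p)\frac{y\otimes y}{s^2}\Big)\oplus0 .
\end{equation}
The upper block of $M$ has one eigenvalue in $[p-1,1]$, and its other eigenvalues equal $1$. So $M$ ranges over a compact subset of $\Gamma$, and there is $s_0>0$ such that $A_{\psi_\rho}\in\Gamma$ where $s\leq s_0$. Fix $\delta$ so small that $A_{\psi_\rho}>0$ where $s\geq s_0$. Then $A_{\psi_\rho}\in\Gamma$ everywhere, for all $\rho$.

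Since $M$ has rank at most $k-1$, \eqref{eq:A} gives
\[
\psi_\rho|\sigma_k(A_{t\psi_\rho})|\leq Cs^{p+d(p-2)+2p-2}\leq C|y|^{-d+1-(d+3)(1-p)} .
\]
The right side is integrable by the choice of $p$. By \eqref{eq:via}, $\F(\psi_\rho)$ is bounded independently of $\rho$.

\emph{Step 2: an oscillating perturbation.} For $Y\in\R^d$ let $H(Y)$ be the Hessian of $(1+|Y|^2)^{p/2}$. Its determinant is negative where $(1-p)|Y|^2>1$. Choose a nonzero $\chi\in C_c^\infty(\R^d)$ supported in that region, and put
\[
w_\rho=\delta\rho^p\chi(y/\rho)\cos(z_1/\rho).
\]
On the support of $w_\rho$, with $Y=y/\rho$ and $\ep,t\in[0,1]$,
\[
A_{\psi_\rho+t\ep w_\rho}=\delta\rho^{p-2}\big(H(Y)\oplus0+t\ep M_1+O(\rho^p)\big).
\]
Here $M_1$ is bounded, and its lower right block of size $m-d$ has trace $-\chi(Y)\cos(z_1/\rho)(1-z_1^2)$. For $Y\in\operatorname{supp}\chi$ the matrices $H(Y)\oplus0$ lie in a compact subset of $\Gamma$. Hence $A_{\psi_\rho+\ep w_\rho}\in\Gamma$ whenever $\ep$ and $\rho$ are small.

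Because $H$ has size $k-1$,
\[
\sigma_k(H\oplus0+t\ep M_1)=-t\ep\,\chi\cos(z_1/\rho)(1-z_1^2)\det H+O(\ep^2).
\]
We insert this into \eqref{eq:via} and change variables to $Y$. As $\rho\to0$, the factor $\cos^2(z_1/\rho)$ averages to $1/2$. We obtain
\begin{multline*}
\F(\psi_\rho+\ep w_\rho)-\F(\psi_\rho)=(m-2k)\delta^{k+1}\rho^{-(k+1)(1-p)}\\
\times\Big[\frac{\ep^2}4\int_{\R^d}\chi^2\det H\,dY\int_{\Sp^{m-d}}(1-z_1^2)+O(\ep^3)+o(1)\Big],
\end{multline*}
where $O(\ep^3)$ is uniform in $\rho$, and $o(1)\to0$ as $\rho\to0$. The first term in the bracket is negative. Fixing a small $\ep$ and letting $\rho\to0$, we conclude that $\F(\psi_\rho+\ep w_\rho)\to-\infty$.
\end{proof}

\begin{rem}\label{rem:limits}\rm
If $\sigma_1(A_\psi),\dots,\sigma_{k-1}(A_\psi)>0$, then by \eqref{eq:limit} the graphs $\Sigma_R$ satisfy \eqref{eq:star} and \eqref{eq:adm} for large $R$. Letting $R\to\infty$ in Theorem \ref{thm:2} recovers the conformal inequalities of \cite{GW,GWWei} on $\Sp^m$ for $2k<m$.

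At the other extreme, let $\Sigma'\subset T_o\Hy^n$ be star-shaped with $p_{2k}>0$. Then $\exp_o(\ep\Sigma')$ satisfies \eqref{eq:star} and \eqref{eq:adm} for small $\ep$, and it need not be convex. Letting $\ep\to0$ recovers the inequality of \cite{GL} between $\int p_{2k}$ and $\int p_{2l}$.
\end{rem}

Theorem \ref{thm:3} says nothing about \eqref{eq:HL} for $k=2$ under nonnegative Ricci curvature, and this case remains open. In the proof of Theorem \ref{thm:2} for $k\geq2$, condition \eqref{eq:star} serves only to keep the flow star-shaped and to provide the function $w$ in \eqref{eq:Lw}. We expect that it can be weakened, although we have not been able to prove this.

\begin{conj}
Let $0\leq l<k<m/2$. Every star-shaped hypersurface in $\Hy^n$ that satisfies \eqref{eq:adm} also satisfies \eqref{eq:main}.
\end{conj}

\end{document}
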